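\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\thin}{V_{\mathrm{thin}}}
\newcommand{\thick}{V_{\mathrm{thick}}}

\title{The Hwang--To Inequality for Non-compact Locally Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

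\begin{document}

\begin{abstract}
Let $X$ be a quotient of the complex ball by a torsion-free discrete group. We show that, once the systole of $X$ exceeds an absolute constant, the volume of every subvariety is larger than the bound that Hwang and To obtained for compact quotients, by a factor exponential in its dimension. Nothing is assumed about the cusps. For Hermitian locally symmetric spaces of any rank we prove that an $m$-dimensional subvariety has volume at least $c\,e^{m\sys(X)/2}$. The coefficient $1/2$ is the largest one valid in all dimensions.

We deduce bounds with the same exponent for canonical volumes of subvarieties of ball quotients, and the sparsity of rational points on locally symmetric varieties of large systole.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\B^n$ be the quotient of the complex ball by a torsion-free discrete subgroup of $\mathrm{PU}(n,1)$, with the Bergman metric normalized to have holomorphic sectional curvature $-1$. The systole $\sys(X)$ is the infimum of the lengths of the closed geodesics of $X$. If $X$ is compact, each point is the center of an embedded ball of radius $\sys(X)/2$, and a theorem of Hwang and To \cite{HT99,HT02} gives
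\begin{equation}\label{HT}
\vol_X(V)\ge \frac{(4\pi)^m}{m!}\sinh^{2m}\big(\sys(X)/4\big)
\end{equation}
for every subvariety $V$ of dimension $m>0$.

When $X$ has cusps, such balls need not exist. Memariansorkhabi \cite[Theorem A]{Me1} showed that the systole still bounds volumes from below if $\Gamma$ is a lattice whose parabolic elements are unipotent. The argument there gives \eqref{HT} with $\sys(X)/8$ in place of $\sys(X)/4$, which is roughly the square root of the compact bound. (The printed statement is different; see the comparison below.) Our first result recovers the full bound and goes past it.

\begin{main}[Theorem \ref{ball}]\label{A}
There is an absolute constant $s_0$ with the following property. Let $\Gamma\subset\mathrm{PU}(n,1)$ be any torsion-free discrete subgroup such that $X=\Gamma\backslash\B^n$ has $\sys(X)\ge s_0$. Then every subvariety $V\subset X$ of dimension $m>0$ satisfies
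\[
\vol_X(V)\ge 1.01^m\,\frac{(4\pi)^m}{m!}\sinh^{2m}\big(\sys(X)/4\big).
\]
For each $\lambda<2$, the number $1.01$ may be replaced by $\lambda$ when $m$ and $\sys(X)$ exceed a bound depending only on $\lambda$.
\end{main}

The group need not be a lattice, its parabolic elements need not be unipotent, and $s_0$ depends on neither $n$ nor $m$. The theorem improves \eqref{HT} for compact $X$ as well. Some lower bound on the systole is necessary, since \eqref{HT} fails for the thrice-punctured sphere.

The same growth rate holds in every rank, with no restriction on the systole. Let $\Omega$ be a bounded symmetric domain and $G$ the identity component of its automorphism group. For a torsion-free discrete subgroup $\Gamma\subset G$ and $X=\Gamma\backslash\Omega$, put
\[
\ell(\gamma)=\inf_{z\in\Omega}d(z,\gamma z),\qquad
\sys(X)=\inf\{\ell(\gamma)\mid \gamma\in\Gamma,\ \ell(\gamma)>0\}.
\]
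For ball quotients and for compact quotients this is the usual systole. In general it also takes into account positive translation lengths that are not realized by closed geodesics.

\begin{main}[Theorem \ref{general}]\label{B}
Give $\Omega$ an invariant K\"ahler metric of holomorphic sectional curvature at most $-1$. There is $c>0$, depending only on $\Omega$ and its metric, with the following property. Suppose that $\Gamma\subset G$ is either
\begin{enumerate}
\item a discrete subgroup in which every element with $\ell(\gamma)=0$ is unipotent, or
\item an irreducible torsion-free lattice.
\end{enumerate}
Then every subvariety $V\subset X=\Gamma\backslash\Omega$ of dimension $m>0$ satisfies
\[
\vol_X(V)\ge c\,e^{m\sys(X)/2}.
\]
\end{main}

For every $m$ there are compact ball quotients of dimension $m$, with arbitrarily large systole, whose volume is $O\big(e^{\frac m2(1+\frac1{m+1})\sys}\big)$; see Proposition \ref{division}. Hence the coefficient $1/2$ in Theorem \ref{B} cannot be increased for all $m$ at once. We do not determine the best exponent for a fixed $m$. For $m=1$ that question contains the problem of the maximal systole of hyperbolic surfaces of large genus.

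\subsection*{Application I: canonical volumes}
Suppose that $\Gamma\subset \mathrm{PU}(n,1)$ is a non-uniform torsion-free lattice with unipotent parabolic elements. Let $\Xb=X\cup D$ be the smooth toroidal compactification \cite{Mok}. For an irreducible $V\subset\Xb$, write $\widetilde{\vol}_V$ for the volume of the canonical bundle of a desingularization of $V$.

\begin{maincor}[Section \ref{canonical}]\label{C}
If $\sys(X)$ exceeds an absolute constant, then every irreducible subvariety $V\subset\Xb$ of dimension $m>0$ that meets $X$ satisfies
\[
K_{\Xb}^m\cdot V\ge (n+1)^m\sinh^{2m}\big(\sys(X)/4\big),\qquad
\widetilde{\vol}_V\ge (m+1)^m\sinh^{2m}\big(\sys(X)/4\big).
\]
\end{maincor}

These bounds grow like $e^{m\sys(X)/2}$, while those of \cite[Theorem B]{Me1} grow like $e^{m\sys(X)/16}$.

\subsection*{Application II: sparsity of rational points}
Let $\Gamma\subset G$ be an irreducible neat arithmetic lattice. Let $X^*$ be the Baily--Borel compactification and $L$ the ample line bundle on $X^*$ extending $K_X$. Give $\Omega$ a multiple of its Bergman metric, normalized as in Theorem \ref{B}.

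\begin{maincor}[Section \ref{points}]\label{D}
Suppose that $X$, $X^*$ and $L$ are defined over a number field $F$, and let $H_L$ be an absolute multiplicative height for $L$. There is a constant $C$, depending only on $\Omega$ and its metric, such that
\[
\limsup_{B\to\infty}\frac{\log^+\#\{x\in X(F)\mid H_L(x)\le B\}}{\log B}\le C\,[F:\Q]\,e^{-\sys(X)/2}.
\]
\end{maincor}

\subsection*{Previous results and comparison}
\begin{itemize}
\item Theorem A of \cite{Me1} is printed with the factor $\sinh^{2m}(\sys(X)/2)$, for curvature $-1$. In that form it fails in every ambient dimension and for arbitrarily large systole (Proposition \ref{modular}). Its proof finds a point of $V$ that every nontrivial element moves by at least $\sys(X)/2$. The injectivity radius there is at least $\sys(X)/4$, and a ball of radius $r$ contributes $\sinh^{2m}(r/2)$. The outcome is $\sinh^{2m}(\sys(X)/8)$, which is also the factor appearing in the recent work of Akdenizli and Memariansorkhabi \cite[\S4.3]{AM}. Proposition \ref{modular} shows that an embedded ball cannot give a better exponent than this.

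\item In higher rank, Memariansorkhabi \cite{Me2} obtained degree bounds and sparsity of rational points for torsion level covers of Hilbert modular varieties, and Brunebarbe \cite{Br} proved that canonical volumes of subvarieties grow in towers with full level structure. Theorem \ref{B} needs no tower and no ramification at the boundary.

\item For $V=X$, inequalities between systole and volume in the presence of cusps were proved by Gendulphe \cite{Ge} for real hyperbolic manifolds and by Fanoni and Parlier \cite{FP} for surfaces. When $V=X$ is a closed surface, Bavard's bound \cite{Ba} has a better constant than $1.01$.
\end{itemize}

\subsection*{Strategy of proof}
The ball of radius $\sys(X)/2$ is not embedded, but it overlaps itself only through elements of translation length zero. We show that these overlaps do not slow the growth of the volume of $V$.

In the ball, two geodesics issuing from a thick point and ending at points related by a parabolic element make an exponentially small angle. After a regularization in the manner of Richberg \cite{Ri}, the distance function therefore has almost the same Laplacian as in $\B^n$. The thin part carries very little of the volume of $V$, and we choose the center by averaging so that its contribution is negligible. The gain over \eqref{HT} comes from Blichfeldt's idea \cite{Bl} of using slightly larger balls with bounded overlap.

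In higher rank a subvariety can lie entirely in the thin part, and we argue differently. To a point $z$ we attach the affine span, in the adjoint representation, of the elements that carry the center close to $z$. Its stabilizer is unipotent, and it changes only boundedly many times as the radius grows. The IMS localization formula \cite{Si} then gives an approximate form of McKean's inequality \cite{Mc}, and a test function as in \cite{Bro} shows that each unit ball contains an exponentially small fraction of $V$. A non-collapsing statement, in the spirit of Gromov's vanishing and isolation theorems \cite{Gr}, completes the proof.

\section{Background and notation}

\subsection{Integration on subvarieties}
A subvariety is a closed analytic subset $V\subset X$ of pure dimension $m>0$. We assume that $\vol_X(V)<\infty$, as otherwise there is nothing to prove. The operators $\nabla^V$, $\dv$ and $\Delta_V$ are those of the regular locus of $V$, or of its preimage in the universal cover. This locus is a minimal submanifold, so $\Delta_Vf$ is the trace of the ambient Hessian of $f$ on its tangent spaces.

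\begin{lemma}\label{stokes}
Let $Y$ be a bounded measurable vector field and $q$ a bounded measurable function on $V_{\rm reg}$. If $\dv Y\ge q$ as distributions outside a finite set, then $\int_Vq\le0$.
\end{lemma}

\begin{proof}
There are Lipschitz functions $0\le\theta_k\le1$, compactly supported in $V_{\rm reg}$ minus the finite set, with $\theta_k\to1$ almost everywhere and $\int_V|\nabla^V\theta_k|\to0$. At infinity this holds because $X$ is complete and $V$ has finite volume. Near the omitted set it holds because that set has $(2m-1)$-dimensional Hausdorff measure zero, while locally a ball of radius $\epsilon$ meets $V$ in volume $O(\epsilon^{2m})$. Test the inequality against $\theta_k$.
\end{proof}

Given $\alpha>0$ and $t_0<t_1$, we use the cutoff
\begin{equation}\label{chi}
\chi(t)=\max\big\{0,\ e^{-\alpha\max(t,t_0)}-e^{-\alpha t_1}\big\}.
\end{equation}
If $u$ is $1$-Lipschitz, then almost everywhere on $V$
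\begin{equation}\label{chiineq}
\alpha\,\chi(u)-|\nabla^V\chi(u)|\ge\alpha\big(e^{-\alpha t_0}\one_{u\le t_0}-e^{-\alpha t_1}\one_{u<t_1}\big).
\end{equation}

\subsection{Geometry of the ball}
In this subsection and in Sections \ref{thickthin} and \ref{ballsec}, all metric notions refer to the rescaled distance $\rho=d/2$, on $\B^n$ and on $X$. Thus
\begin{equation}\label{dist}
\cosh\rho(z,w)=\frac{|1-\langle z,w\rangle|}{\sqrt{(1-|z|^2)(1-|w|^2)}},
\end{equation}
and the sectional curvatures lie in $[-4,-1]$; see \cite{Go}. Implied constants in these sections are absolute. We put
\[
\mu=\frac{m!}{(4\pi)^m}\vol_X\big|_V,\qquad v=\mu(V).
\]
The local theorem of Hwang and To \cite{HT02} says that if $x\in V$ and $B(x,t)$ is embedded, then
\begin{equation}\label{local}
\mu\big(B(x,t)\big)\ge\sinh^{2m}t .
\end{equation}

Write $\rho_a=\rho(\cdot,a)$. Its Hessian has eigenvalues $0$ on $\nabla\rho_a$, $2\coth2\rho_a$ on $J\nabla\rho_a$, and $\coth\rho_a$ on their orthogonal complement. The first two vectors have projections of equal length on any complex subspace, so
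\[
\Delta_V\rho_a=2m\coth\rho_a-|\nabla^V\rho_a|^2(\coth\rho_a-\tanh\rho_a).
\]
Let $b_\xi$ be a Busemann function at $\xi\in\partial\B^n$. We obtain
\begin{equation}\label{lap}
\Delta_V\rho_a\ge2m,\qquad \Delta_Vb_\xi=2m,\qquad \Delta_V\rho_a^2\le10m\ \text{ where }\rho_a\le1 .
\end{equation}

Let $(a|a')_z=\frac12\big(\rho(z,a)+\rho(z,a')-\rho(a,a')\big)$ be the Gromov product. Since $(\B^n,\rho)$ is $\mathrm{CAT}(-1)$, there is an absolute constant $c_0$ such that
\begin{equation}\label{hyp}
(a|a'')_z\ge\min\{(a|a')_z,(a'|a'')_z\}-c_0 ;
\end{equation}
see \cite{BH}. An equivalent form is
\begin{equation}\label{four}
\rho(a,a'')+\rho(a',z)\le\max\{\rho(a,a')+\rho(a'',z),\ \rho(a',a'')+\rho(a,z)\}+2c_0 .
\end{equation}
If $\theta$ is the angle at $z$ between $a$ and $a'$, and $p=(a|a')_z$, comparison with the hyperbolic plane gives
\[
\sin^2\frac\theta2\le\frac{\sinh(\rho_a(z)-p)\sinh(\rho_{a'}(z)-p)}{\sinh\rho_a(z)\sinh\rho_{a'}(z)}\le e^{-2p}.
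\]
In other words,
\begin{equation}\label{angle}
|\nabla\rho_a-\nabla\rho_{a'}|(z)\le2e^{-(a|a')_z}.
\end{equation}
The next lemma is standard.

\begin{lemma}\label{chain}
If $\rho(x_{i-1},x_{i+1})\ge\max\{\rho(x_{i-1},x_i),\rho(x_i,x_{i+1})\}+2c_0+1$ for all $i\ge1$, then $\rho(x_0,x_{i+1})\ge\rho(x_0,x_i)+1$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Apply \eqref{four} to $(a,a',a'',z)=(x_{i-1},x_i,x_{i+1},x_0)$. By induction $\rho(x_0,x_{i-1})\le\rho(x_0,x_i)$, so the maximum must be its first term. This gives the claim.
\end{proof}

\section{Thick-thin decomposition}\label{thickthin}

Let $\Gamma\subset\mathrm{PU}(n,1)$ be torsion-free and discrete. By \eqref{local} we may assume that it is nontrivial. Fix a finite number $\sigma\le\sys(X)/2$, larger than a suitable absolute constant, and put
\[
T=\sigma/100,\qquad \delta(z)=\tfrac12\min_{\gamma\in\Gamma\setminus\{1\}}\rho(z,\gamma z).
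\]
The injectivity radius $\delta$ is $1$-Lipschitz. A nontrivial element that moves some point by less than $\sigma$ is parabolic. We begin with a Margulis lemma at the scale of the systole.

\begin{lemma}\label{margulis}
For each $z\in\B^n$, all nontrivial $\gamma\in\Gamma$ with $\rho(z,\gamma z)<48T$ have the same fixed point.
\end{lemma}

\begin{proof}
Suppose that two such elements $g_1,g_2$ fix $\xi_1\ne\xi_2$. Some point $w$ of the geodesic joining $\xi_1$ to $\xi_2$ lies within $O(1)$ of both rays $[z,\xi_i)$. The displacement of $g_i$ is convex and bounded on $[z,\xi_i)$, hence nonincreasing. So $\rho(w,g_iw)<49T$. After squaring $g_i$ repeatedly, we may assume that $T\le\rho(w,g_iw)<49T$.

The points $g_i^{\pm1}w$ lie on the horosphere through $w$ centered at $\xi_i$. Hence $(g_i^{\pm1}w|y)_w\to\rho(w,g_iw)/2$ as $y\to\xi_i$. By \eqref{angle}, the unit vectors at $w$ pointing to $g_i^{\pm1}w$ are within $2e^{-T/2}$ of the one pointing to $\xi_i$. The directions of $\xi_1$ and $\xi_2$ are opposite, so \eqref{angle} also gives $(g_1^{\pm1}w|g_2^{\pm1}w)_w\le\log2$, for all choices of signs.

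Lemma \ref{chain} now applies to $w,\ g_1w,\ g_1g_2w,\ g_1g_2g_1w,\dots$ and shows that $g_1g_2$ is hyperbolic. But it moves $w$ by less than $98T<\sigma$, a contradiction.
\end{proof}

\begin{proposition}\label{decay}
For $t<24T$ we have $\mu(\delta\le t)\le e^{-2m(24T-t)}v$.
\end{proposition}

\begin{proof}
On $\{\delta<24T\}$, Lemma \ref{margulis} defines a locally constant equivariant map $z\mapsto\xi(z)\in\partial\B^n$. So $Z=\nabla^Vb_{\xi(z)}$ descends to this part of $V$, with $|Z|\le1$ and $\dv Z=2m$. Take $\chi$ as in \eqref{chi} with $(\alpha,t_0,t_1)=(2m,t,24T)$. Apply Lemma \ref{stokes} and \eqref{chiineq} to $\chi(\delta)Z$, extended by zero.
\end{proof}

We define $\thin=V\cap\{\delta\le T\}$ and $\thick=V\cap\{\delta>23T\}$. These sets are at distance at least $22T$ from each other, and
\begin{equation}\label{sizes}
\mu(\thin)\le e^{-46mT}v,\qquad \mu(\thick)\ge v/2 .
\end{equation}

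\begin{lemma}\label{fellow}
Let $a\ne a'$ lie in one $\Gamma$-orbit, with $\rho(a,a')<\sigma$. For every $z\in\B^n$,
\[
(a|a')_z\ge\delta(z)-\tfrac12|\rho(z,a)-\rho(z,a')|-O(1).
\]
\end{lemma}

\begin{proof}
Write $a'=\gamma a$ and $l=\rho(a,a')$, and let $p$ be the midpoint of $[a,a']$. Since $\gamma$ is parabolic, Lemma \ref{chain} cannot apply to the sequence $\gamma^ia$. Thus $(a|\gamma^2a)_{a'}\ge l/2-O(1)$. Also $(p|a)_{a'}=(\gamma^2a|\gamma p)_{a'}=l/2$. Two uses of \eqref{hyp} give $(p|\gamma p)_{a'}\ge l/2-O(1)$, that is, $\rho(p,\gamma p)=O(1)$. Therefore $\rho(z,p)\ge\delta(z)-O(1)$. Finally, \eqref{four} gives
\[
\rho(z,p)\le\max\{\rho(z,a),\rho(z,a')\}-l/2+2c_0=(a|a')_z+\tfrac12|\rho(z,a)-\rho(z,a')|+2c_0.\qedhere
\]
\end{proof}

\section{Volume estimate for ball quotients}\label{ballsec}

We keep the notation of Section \ref{thickthin} and prove Theorem \ref{A}.

\subsection{Packing and regularization}
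For $1<\tau\le\sqrt3$, define $t_\tau$ by $\cosh^2t_\tau=\tau^{-1}\cosh\sigma$. Then $\sigma/2<t_\tau<\sigma/2+1$. With $o(1)$ referring to $\sigma\to\infty$,
\begin{equation}\label{ttau}
e^{2t_\tau}=(1+o(1))\,(2/\tau)\,e^{\sigma}.
\end{equation}

\begin{lemma}\label{packing}
Let $a_1,\dots,a_k$ lie in an open ball of radius $t_\tau$ and have mutual distances at least $\sigma$. Then
\[
k\le N_\tau:=1+\frac{2\log(\tau/(\tau-1))}{\log\tau}.
\]
If $\tau=\sqrt3$, then $k\le2$.
\end{lemma}

\begin{proof}
Move the center to $0$ and put $w_{ij}=\langle a_i,a_j\rangle$. By \eqref{dist}, $|1-w_{ij}|>\tau$ for $i\ne j$. For three points, $|a_1+a_2+a_3|^2\ge0$ gives
\[
\sum_{i<j}|1-w_{ij}|^2\le6-2\sum_{i<j}\operatorname{Re}w_{ij}\le9,
\]
which proves the last claim.

For $|w|\le1$ we have $|1-w/\tau|^2\ge|1-w|^2/\tau$. Hence $|1-w_{ij}/\tau|\ge\sqrt\tau$ for $i\neq j$. Each matrix $(w_{ij}^l)_{i,j}$ with $l\ge1$ is positive semidefinite, so the power series of the logarithm yields
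\[
0\le-\sum_{i,j}\log|1-w_{ij}/\tau|\le k\log\frac\tau{\tau-1}-\frac{k(k-1)}2\log\tau.\qedhere
\]
\end{proof}

Let $Q\subset\B^n$ be finite and nonempty, let $\rho_Q$ be the distance to $Q$, and let $0<\eta<1$. Define
\[
\tilde\rho_Q(z)=\max\big\{\rho_a(z)-2\eta\,\rho_y(z)^2\ \big|\ \rho(y,z)\le1,\ a\in Q,\ \rho_a(y)=\rho_Q(y)\big\}.
\]
Only points $a$ with $\rho_a(z)\le\rho_Q(z)+2$ enter this definition.

\begin{lemma}\label{smooth}
Suppose that $(a|a')_{z_0}\ge2+\log(2/\eta)$ for all distinct $a,a'\in Q$. On $B(z_0,1)\setminus Q$, the function $\tilde\rho_Q$ is locally $(1+4\eta)$-Lipschitz and satisfies $\Delta_V\tilde\rho_Q\ge2m(1-10\eta)$ as distributions.
\end{lemma}

\begin{proof}
By \eqref{angle}, each difference $\rho_a-\rho_{a'}$ is $\eta$-Lipschitz on $B(z_0,2)$. Let $z\in B(z_0,1)$, let $(y,a)$ be a pair in the definition of $\tilde\rho_Q(z)$, and let $a'\in Q$ be nearest to $z$. Since $\rho_a(y)\le\rho_{a'}(y)$, we get $\rho_a(z)\le\rho_Q(z)+\eta\rho(y,z)$. The pair $(z,a')$ gives the value $\rho_Q(z)$. Hence every maximizing pair has $\rho(y,z)\le1/2$.

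It follows that near a given point $z_1$, the function $\tilde\rho_Q$ is the supremum of a fixed family of functions $\rho_a-2\eta\rho_y^2$, namely those with $\rho(y,z_1)\le3/4$ and $a$ nearest to $y$. Each of them satisfies both bounds, by \eqref{lap}. The Lipschitz bound passes to the supremum. So does the bound on the Laplacian, because a continuous supremum of subsolutions is a subsolution.
\end{proof}

\subsection{Growth of volume}
Fix $x\in X$. Let $E\subset\B^n$ be its preimage and $r$ the distance to $E$. For $z$ in the open set $U=\{\delta>T-2,\ r<\sigma/2+2\}$, put
\[
E(z)=\{a\in E\mid\rho(z,a)<r(z)+10\}.
\]
Let $a,a'\in E(z)$ be distinct. If $\rho(a,a')\ge\sigma$, then $(a|a')_z<12$. If $\rho(a,a')<\sigma$, then $(a|a')_z\ge T-O(1)$ by Lemma \ref{fellow}. By \eqref{hyp}, the relation $\rho(a,a')<\sigma$ is therefore an equivalence relation on $E(z)$. We call its classes the \emph{clusters at $z$}.

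Lemma \ref{smooth} applies at $z$ to each cluster, with $\eta=C_1e^{-T}$ for an absolute constant $C_1$. Set
\[
\alpha=2m\,\frac{1-10\eta}{1+4\eta},\qquad Z_Q=\frac{\nabla^V\tilde\rho_Q}{1+4\eta}.
\]
Then $1\le\alpha\le2m$, and near $z$ we have $|Z_Q|\le1$ and $\dv Z_Q\ge\alpha$ away from $E$.

For $t\le\sigma/2+1$, let $n_t(z)$ be the number of clusters $Q$ at $z$ with $\rho_Q(z)<t$, and put $n_t=0$ outside $U$. Points of different clusters are at distance at least $\sigma$. In particular $n_{\sigma/2}\le1$. Finally let
\[
\kappa=\min\{1,\max\{0,\delta-T+1\}\},\qquad F_x(t)=\int_V\kappa\,n_t\,d\mu .
\]

\begin{proposition}\label{growth}
If $0<t_0<t_1\le\sigma/2+1$ and $n_{t_1}\le N$ everywhere, then
\[
e^{-\alpha t_0}F_x(t_0)\le e^{-\alpha t_1}F_x(t_1)+N\int_{\thin}e^{-\alpha\max(r,t_0)}\,d\mu .
\]
\end{proposition}

\begin{proof}
With $\chi$ as in \eqref{chi}, define on $U$
\[
Y(z)=\kappa(z)\sum_{Q\text{ cluster at }z}\chi\big(\rho_Q(z)\big)Z_Q(z).
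\]
This field is bounded and $\Gamma$-invariant. It vanishes outside the closed subset $\{\delta\ge T-1,\ r\le t_1\}$ of $U$, so we may extend it by zero.

We claim that if $z,z'\in U$ and $\rho(z,z')<1/10$, then $Y(z')$ and $n_t(z')$ can be computed from the clusters at $z$. The set $E_0=\{a\in E\mid\rho(z,a)<r(z)+9\}$ lies in $E(z)\cap E(z')$, and the two systems of clusters induce the same partition of $E_0$. Let $Q$ be a cluster of either system with $\rho_Q(z')<\sigma/2+1$, and let $a_0\in E$ be nearest to $z'$. If $a_0\in Q$, then $\rho_Q(z')=r(z')$. Otherwise $r(z')+\rho_Q(z')\ge\sigma$, so $r(z')>\sigma/2-1$. In both cases $\rho_Q(z')<r(z')+2$. Thus $\rho_Q$ and $\tilde\rho_Q$ depend near $z'$ only on $Q\cap E_0$. This proves the claim.

We may therefore differentiate the sum term by term. We have $|\nabla^V\kappa|\le\one_{\thin}$ almost everywhere, and $\rho_Q\ge r$. So \eqref{chiineq} gives, away from $x$,
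\[
\dv Y\ge\alpha\kappa\big(e^{-\alpha t_0}n_{t_0}-e^{-\alpha t_1}n_{t_1}\big)-N\one_{\thin}e^{-\alpha\max(r,t_0)} .
\]
Apply Lemma \ref{stokes} and divide by $\alpha\ge1$.
\end{proof}

\begin{lemma}\label{center}
There is $x\in\thick$ with $\int_{\thin}e^{-\alpha\rho(x,z)}\,d\mu(z)\le8e^{-53\alpha T}v$.
\end{lemma}

\begin{proof}
By \eqref{sizes}, $\mu(\thin)\le e^{-23\alpha T}v$. Apply Proposition \ref{growth} with an arbitrary center $z\in X$, with $t_0=30T$, $t_1=50T$ and $N=1$. It gives
\[
\mu\big(B(z,30T)\big)\le F_z(30T)+\mu(\thin)\le e^{-20\alpha T}v+2\mu(\thin)\le3e^{-20\alpha T}v .
\]
If $z\in\thin$, then all of $\thick$ is at distance at least $22T$ from $z$. Hence
\[
\int_{\thick}e^{-\alpha\rho(x,z)}\,d\mu(x)\le3e^{-42\alpha T}v+e^{-30\alpha T}v\le4e^{-30\alpha T}v .
\]
Integrate over $z\in\thin$, exchange the integrals, and use $\mu(\thick)\ge v/2$.
\end{proof}

\begin{theorem}\label{ball}
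If $\sigma$ exceeds an absolute constant, then $v\ge(1.01\,e^\sigma/4)^m$. For each $\lambda<2$, we have $v\ge(\lambda e^\sigma/4)^m$ once $m$ and $\sigma$ exceed a bound depending only on $\lambda$.
\end{theorem}

Since $e^\sigma/4\ge\sinh^2(\sigma/2)$, Theorem \ref{A} follows on letting $\sigma$ tend to $\sys(X)/2$.

\begin{proof}
Take $x$ from Lemma \ref{center}. The ball $B(x,T)$ is embedded, and $\kappa=n_T=1$ on it. So $F_x(T)\ge\sinh^{2m}T$ by \eqref{local}. Let $T<t\le\sigma/2+1$ and suppose that $n_t\le N$. Proposition \ref{growth} gives
\[
F_x(t)\ge e^{\alpha(t-T)}\sinh^{2m}T-8Ne^{\alpha(t-53T)}v .
\]
Now $\alpha/m=2-O(e^{-T})$ and $t\le51T$. Therefore, uniformly in $m$,
\begin{equation}\label{F}
F_x(t)\ge\Big((1-o(1))\,\frac{e^{2t}}4\Big)^m-8Ne^{-2T}v .
\end{equation}

Take $t=t_{\sqrt3}$. By Lemma \ref{packing}, $n_t\le2$. Where $n_{\sigma-t}\ge1$, the triangle inequality forces $n_t=n_{\sigma-t}=1$. Hence $n_t+n_{\sigma-t}\le2$ everywhere, and $F_x(t)+F_x(\sigma-t)\le2v$. From \eqref{ttau}, \eqref{F} and the convexity of $y\mapsto y^m$ we obtain
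\[
(1+o(1))\,v\ge\Big((1-o(1))\cdot\frac12\Big(\frac2{\sqrt3}+\frac{\sqrt3}2\Big)\frac{e^\sigma}4\Big)^m .
\]
The first claim follows because $7/(4\sqrt3)>1.01$.

For the second, choose $\tau$ with $2/\tau>\lambda$. Then $F_x(t_\tau)\le N_\tau v$, so
\[
2N_\tau v\ge\big((1-o(1))(2/\tau)\,e^\sigma/4\big)^m.
\]
The factor $2N_\tau$ is absorbed when $m$ is large.
\end{proof}

\section{Volume estimate in arbitrary rank}

In this section $\Omega$ carries the metric of Theorem \ref{B}, with distance $d$ and K\"ahler form $\omega$. Implied constants depend only on $\Omega$ and its metric.

\subsection{Invariant primitives}
Write $\Omega=\prod\Omega_j$ with irreducible factors in their Harish-Chandra realizations. We use the following classical facts \cite{FK}. The group $G$ acts continuously on $\overline\Omega$. The Bergman kernel of $\Omega_j$ is a constant times a negative power of a polynomial $h_j(z,p)$ in $z$ and $\bar p$, with $h_j(0,p)=1$. This polynomial has no zero on $\Omega_j\times\overline{\Omega_j}$. On a maximal polydisc centered at $0$, it satisfies $h_j(z,z)=\prod_k(1-|z_k|^2)$.

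With $d^c=i(\bar\partial-\partial)$, there are constants $a_j>0$ such that
\[
b_p(z)=\sum_ja_j\log\frac{|h_j(z,p)|^2}{h_j(z,z)}
\]
satisfies $dd^cb_p=\omega$ for all $p\in\overline\Omega$. For a probability measure $\nu$ on $\overline\Omega$, put $b_\nu=\int b_p\,d\nu(p)$.

\begin{lemma}\label{prim}
We have $dd^cb_\nu=\omega$, $\Delta_Vb_\nu=m$, $|db_\nu|\le1$, and $g^*db_{g\nu}=db_\nu$ for $g\in G$. For two measures $\nu,\nu'$, we have $d^cb_\nu-d^cb_{\nu'}=df$, where $f$ is invariant under every element of $G$ that preserves both measures.
\end{lemma}

\begin{proof}
The first two identities are immediate. For $p\in\Omega$, the transformation law of the Bergman kernel shows that $b_{gp}\circ g-b_p$ is constant. The equivariance follows by continuity and integration. It also reduces the bound $|db_\nu|\le1$ to the case of $b_0$.

Every point lies in a maximal polydisc centered at $0$. Since $b_0$ is invariant under the stabilizer of $0$, its gradient is tangent to that polydisc. There $b_0=-\sum_ka_k'\log(1-|z_k|^2)$, where each $a_k'$ is one of the $a_j$, and $|db_0|^2=\sum_k a_k'|z_k|^2$. The diagonal disc is totally geodesic of curvature $-1/\sum a_k'$. Hence $\sum a_k'\le1$, and $|db_0|\le1$.

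Next, $d^cb_p-d^cb_0=d\big(2\sum_j a_j\arg h_j(\cdot,p)\big)$. The arguments are uniformly bounded, because $t\mapsto h_j(tz,p)$ is a polynomial of bounded degree with no zero in $|t|\le1$. So $f$ can be taken bounded. If $g$ preserves $\nu$ and $\nu'$, then $f\circ g-f$ is constant, and iterating $g$ shows that the constant is zero.
\end{proof}

Every amenable subgroup of $G$ preserves some $\nu$, since $\overline\Omega$ is compact.

\subsection{Non-collapsing}

\begin{proposition}\label{noncollapse}
There is $c_1>0$ such that, for every torsion-free discrete $\Gamma\subset G$ and every subvariety $V\subset X$ of finite volume, some unit ball of $X$ meets $V$ in volume at least $c_1$.
\end{proposition}

\begin{proof}
By the Margulis lemma there is $\epsilon\in(0,1/3)$, depending only on $\Omega$ and its metric, such that the elements of $\Gamma$ moving a given point by less than $6\epsilon$ generate a virtually nilpotent group. Take a maximal $\epsilon$-separated set $\{x_i\}\subset X$, and put $B_i=B(x_i,3\epsilon)$ and $v_i=\vol_X(V\cap B_i)$. By the Bishop--Gromov inequality, each $B_i$ meets $O(1)$ of the others. Choose a smooth partition of unity $p_i$ supported in $B(x_i,2\epsilon)$. Choose also smooth $\chi_i:X\to[0,1]$, compactly supported in $B_i$ and equal to $1$ on $B(x_i,2\epsilon)$. All these functions can be taken with gradient $O(1)$.

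The stabilizer of a component of the preimage of $B_i$ is virtually nilpotent, so it preserves a measure $\nu_i$. Thus $d^cb_{\nu_i}$ descends to a form $\beta_i$ on $B_i$ with $d\beta_i=\omega$ and $|\beta_i|\le1$.

A loop in $B_i\cap B_j$ lifts to a path from some $z$ to $\gamma z$. Along this path $\beta_i$ and $\beta_j$ pull back to $d^cb_\nu$ and $d^cb_{\nu'}$, where $\nu,\nu'$ are translates of $\nu_i,\nu_j$, and $\gamma$ preserves both. By Lemma \ref{prim}, $\beta_i-\beta_j$ has integral zero on the loop. Hence $\beta_i-\beta_j=df_{ij}$ on $B_i\cap B_j$, with $|df_{ij}|\le2$.

Put $\beta=\sum p_i\beta_i$ and $\omega'=\omega-d\beta$. Then
\[
\omega'=-\sum_idp_i\wedge\beta_i=-\sum_idp_i\wedge df_{ij}\qquad\text{on }B_j .
\]
The forms $\beta$ and $\omega'$ are bounded. Stokes' theorem, with the cutoffs from the proof of Lemma \ref{stokes}, gives
\[
m!\,\vol_X(V)=\int_V\omega'^m=\sum_j\int_Vp_j\,\omega'^m .
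\]
The $j$-th term is a sum of $O(1)$ integrals $\pm\int_V\psi\,\Phi^*(dy_1\wedge\dots\wedge dy_{2m})$, where
\[
\psi=p_j\chi_{i_1}\cdots\chi_{i_m},\qquad \Phi=(p_{i_1},f_{i_1j},\dots,p_{i_m},f_{i_mj}).
\]
The map $\Phi$ is defined on $W=B_j\cap B_{i_1}\cap\dots\cap B_{i_m}$ and has derivative $O(1)$. The function $\psi$ has compact support in $W$.

For almost every $t\in(0,1)$, the set $V\cap\{\psi>t\}$ defines an integral current with compact support in $W$. By slicing, its boundary mass $P_t$ satisfies $\int_0^1P_t\,dt=O(v_j)$; see \cite[\S4.2]{Fe}. Its image under $\Phi$ is given by a compactly supported integer-valued function $\phi_t$ on $\R^{2m}$, with $\int|\phi_t|=O(v_j)$ and total variation $O(P_t)$. Since $\phi_t$ takes integer values, the Sobolev inequality gives
\[
\int|\phi_t|\le\int|\phi_t|^{\frac{2m}{2m-1}}=O\big(P_t^{\frac{2m}{2m-1}}\big).
\]
Combining the two bounds, $\int|\phi_t|=O(v_j^{1/2m}P_t)$. Each of our integrals equals $\pm\int_0^1\big(\int\phi_t\big)dt$, and is therefore $O(v_j^{1+1/2m})$. Summing over $j$,
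\[
\vol_X(V)=O\Big(\vol_X(V)\,\sup_jv_j^{1/2m}\Big).
\]
So $\sup_jv_j$ is bounded below.
\end{proof}

\subsection{Non-concentration}

\begin{proposition}\label{spread}
Suppose that every element of $\Gamma$ with $\ell(\gamma)=0$ is unipotent. For every $x\in X$ and every finite $R\le\sys(X)/2$,
\[
\vol_X\big(V\cap B(x,1)\big)=O\big(e^{-mR}\vol_X(V)\big).
\]
\end{proposition}

\begin{proof}
Regard $G$ as a subset of $\operatorname{End}(\mathfrak g)$ through the adjoint representation. Put $N=\dim G$ and $M=N^2+1$. We may assume that $R_1:=R-8M$ is at least $1$. Fix a lift $\tilde x$ of $x$, and let $r$ be the distance to $\Gamma\tilde x$. For $z\in\Omega$ and $0<t<R$, let
\[
A(z,t)=\text{the affine span of }\{\gamma\in\Gamma\mid d(z,\gamma\tilde x)<t\}\ \text{ in }\operatorname{End}(\mathfrak g).
\]
Then $A(\gamma z,t)=\gamma A(z,t)$. Let $\mathcal A$ be the set of nonempty affine subspaces that arise in this way.

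\emph{Step 1: stabilizers.} Let $A=A(z,t)\in\mathcal A$. If $\gamma,\gamma'$ are in the spanning set, then $\gamma^{-1}\gamma'$ moves $\tilde x$ by less than $\sys(X)$. It is therefore unipotent and has trace $N$. Hence $\tr(\gamma^{-1}a)=N$ for all $a\in A$. If $g\in\Gamma$ satisfies $gA=A$, then taking $a=g^k\gamma$ gives $\tr(g^k)=N$ for all $k$. So $g$ is unipotent. By Kolchin's theorem the stabilizer of $A$ is nilpotent. We can thus choose probability measures $\nu_A$ on $\overline\Omega$ with $\nu_{\gamma A}=\gamma\nu_A$ for all $\gamma\in\Gamma$ and $A\in\mathcal A$.

\emph{Step 2: a partition of unity.} Let $w_A(z)$ be the length of the interval $\{t\in(0,R)\mid A(z,t)=A\}$. If $d(z,z')\le\epsilon$, then
\[
A(z,t-\epsilon)\subset A(z',t)\subset A(z,t+\epsilon).
\]
Hence $w_A$ is $2$-Lipschitz. The family $(w_A)$ is locally finite and equivariant. A chain of nonempty affine subspaces has at most $M$ members, so at most $M$ of the $w_A$ are nonzero at any point. On $\{r<R\}$ their sum is $R-r$. There we put $q_A=w_A/(\sum_{A'}w_{A'}^2)^{1/2}$. Almost everywhere on $V$,
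\[
\sum_Aq_A^2=1,\qquad \sum_A|\nabla^Vq_A|^2\le\frac{\sum_A|\nabla^Vw_A|^2}{\sum_Aw_A^2}\le\frac{4M^2}{(R-r)^2}.
\]

\emph{Step 3: a spectral inequality.} Let $f$ be a Lipschitz function on $X$ with compact support in $B(x,R)$, and put $u_A=fq_A$. The bounded field $Y=\sum_Au_A^2\nabla^Vb_{\nu_A}$ descends to $V$. By Lemma \ref{prim},
\[
\dv Y\ge\sum_A\big(mu_A^2-2|u_A||\nabla^Vu_A|\big)\ge\frac m2f^2-\frac2m\sum_A|\nabla^Vu_A|^2 .
\]
Moreover $\sum_A|\nabla^Vu_A|^2=|\nabla^Vf|^2+f^2\sum_A|\nabla^Vq_A|^2$. Lemma \ref{stokes} now gives
\begin{equation}\label{spectral}
\int_V\Big(\frac{m^2}4-\frac{4M^2}{(R-r)^2}\Big)f^2\le\int_V|\nabla^Vf|^2 .
\end{equation}

\emph{Step 4: the test function.} Take $f=\varphi(r)$, where $\varphi=1$ on $[0,1]$ and
\[
\frac{\varphi'(t)}{\varphi(t)}=-\Big(\frac{m^2}4-\frac{4M^2}{(R-t)^2}\Big)^{1/2}\le-\frac m2+\frac{8M^2}{(R-t)^2}\qquad\text{on }[1,R_1].
\]
Let $\varphi$ decrease linearly to $0$ on $[R_1,R_1+1]$ and vanish afterwards. Then $\varphi(R_1)\le e^{M-m(R_1-1)/2}$. The bracket in \eqref{spectral} is at least $3/16$ where $r\le R_1$, and is nonnegative on the support of $f$. On $\{1\le r\le R_1\}$, the left integrand in \eqref{spectral} dominates the right one. What remains is
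\[
\tfrac3{16}\vol_X\big(V\cap B(x,1)\big)\le\varphi(R_1)^2\vol_X(V).\qedhere
\]
\end{proof}

\begin{theorem}\label{general}
In both cases of Theorem \ref{B}, we have $\vol_X(V)\ge c\,e^{m\sys(X)/2}$.
\end{theorem}

\begin{proof}
In case (i) the group is torsion-free, and we combine Propositions \ref{noncollapse} and \ref{spread}. A cocompact torsion-free lattice has no nontrivial element with $\ell(\gamma)=0$, so it falls under (i). In rank one, rescale the metric to curvature $-1$, which does not decrease the systole. Then use Theorem \ref{A} for large systole and Proposition \ref{noncollapse} otherwise.

There remains a non-uniform irreducible lattice in rank at least two. By Margulis' arithmeticity theorem \cite{Ma}, it preserves a lattice in $\mathfrak g$, so that $\Gamma\subset\mathrm{GL}_N(\Z)$. The subgroup $\Gamma'$ of elements congruent to $1$ modulo $3$ has index at most $3^{N^2}$. Let $\gamma\in\Gamma'$ have $\ell(\gamma)=0$. Its conjugates accumulate in a compact subgroup, so its eigenvalues have modulus $1$. The integral matrix $(\gamma-1)/3$ then has all eigenvalues of modulus less than $1$, and is nilpotent. Thus $\Gamma'$ satisfies (i). Apply that case to the preimage of $V$ in $\Gamma'\backslash\Omega$, whose systole is at least $\sys(X)$.
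\end{proof}

\section{Congruence examples}

We return to the ball with curvature $-1$. The examples below use the congruence argument of Buser and Sarnak \cite{BS}. We include them only to delimit the theorems and claim no novelty for them.

First, the thrice-punctured sphere $\Gamma(2)\backslash\mathbb H$ has area $2\pi$ and $2\cosh(\sys/2)=6$. The right side of \eqref{HT} equals $4\pi$, so \eqref{HT} fails.

A hyperbolic element $\gamma\in\mathrm U(n,1)$ has two eigenvalues of moduli $e^{\pm\ell(\gamma)/2}$, and the others have modulus $1$. The eigenvalues of a non-hyperbolic element all have modulus $1$. Suppose that $\gamma$ has exactly $k\ge1$ eigenvalues $\lambda_i\ne1$. Suppose also that the characteristic polynomial of $(\gamma-1)/q$ has coefficients in an imaginary quadratic order. Its last nonzero coefficient has modulus at least $1$, so
\begin{equation}\label{cong}
q^k\le\prod_{i=1}^k|\lambda_i-1|\le2^ke^{\ell(\gamma)/2}.
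\end{equation}

\begin{proposition}\label{modular}
For each $n\ge1$ and $q\ge3$ there is a non-uniform torsion-free lattice in $\mathrm{PU}(n,1)$, with unipotent parabolic elements, whose quotient $X_q$ has $e^{\sys(X_q)/2}\ge q^2/4$ and contains an algebraic curve of area at most $\pi q^3/3$. The injectivity radius of $X_q$ is at most $\sys(X_q)/4+O(1)$ at every point of this curve.
\end{proposition}

In particular, the bound $4\pi\sinh^2(\sys(X_q)/2)$, which is of order at least $q^4$, fails for large $q$.

\begin{proof}
Take the matrices in $\mathrm{GL}_{n+1}(\Z[i])$ that are congruent to $1$ modulo $q$ and preserve the form $2\operatorname{Re}(z_0\bar z_n)+|z_1|^2+\dots+|z_{n-1}|^2$. By \eqref{cong}, every non-hyperbolic element is unipotent. Hyperbolic elements have $k\ge2$, which gives the bound on the systole.

The group $\mathrm{SL}_2(\Z)$ acts on the coordinates $(z_0,z_n)$ by the matrices $\left(\begin{smallmatrix}a&ib\\-ic&d\end{smallmatrix}\right)$, which preserve the form. This maps the modular curve of level $q$, of area at most $\pi q^3/3$, onto a curve in $X_q$. Each point of the upper half-plane is $\mathrm{SL}_2(\Z)$-equivalent to one with imaginary part at least $\sqrt3/2$. It is therefore moved by at most $2\log q+O(1)$ by a conjugate of $z\mapsto z+q$.
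\end{proof}

\begin{proposition}\label{division}
For each $n\ge1$ there are compact quotients $X_p$ of $\B^n$ with $\sys(X_p)\to\infty$ and
\[
\vol(X_p)=O\Big(\exp\Big(\frac{n(n+2)}{2(n+1)}\sys(X_p)\Big)\Big).
\]
\end{proposition}

\begin{proof}
Take a central division algebra of degree $n+1$ over $\Q(i)$ with an involution of the second kind of signature $(n,1)$. For instance, use the algebra with invariants $\pm1/(n+1)$ at the two primes above $5$ and trivial invariants elsewhere. Its special unitary group is an anisotropic $\Q$-form of $\mathrm{SU}(n,1)$; see \cite{PR}. Fix an order $\mathcal O$. For a prime $p\ge3$, let $\Gamma_p$ consist of the elements of this group that lie in $1+p\mathcal O$.

The group has dimension $n(n+2)$, so $\Gamma_p$ has covolume $O(p^{n(n+2)})$. If $1\ne\gamma\in\Gamma_p$, then $\gamma-1$ is invertible in the algebra. So \eqref{cong} holds with $k=n+1$, and $e^{\ell(\gamma)/2}\ge(p/2)^{n+1}$.
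\end{proof}

\section{Depth of cusps and canonical volumes}\label{canonical}

Let $X$ and $\Xb$ be as in Corollary \ref{C}. Each parabolic fixed point $\xi$ of $\Gamma$ has a shortest vertical translation. It preserves every complex geodesic through $\xi$, and acts there by $z\mapsto z+a$ in an upper half-plane coordinate with $\xi=\infty$. The horoball of depth $y$ at $\xi$ is the one that cuts out $\{\operatorname{Im}z>|a|/y\}$. The uniform depth $\operatorname{dep}(X)$ is the largest $y$ for which all these horoballs are disjoint.

Bakker and Tsimerman \cite[Corollary 3.8]{BT} proved that $K_{\Xb}+(1-\lambda)D$ is ample for $0<\lambda<(n+1)\operatorname{dep}(X)/4\pi$. We use the constant as corrected in \cite[\S5]{Me1}. The next lemma sharpens the depth estimate of \cite[\S3]{Me1} and removes its dependence on $n$.

\begin{lemma}\label{depth}
$\operatorname{dep}(X)\ge2\sinh(\sys(X)/4)$.
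\end{lemma}

\begin{proof}
Take two parabolic fixed points. On the complex geodesic joining them, their vertical translations act by $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. After inverting one of them if necessary, we have $ab>0$. The product then has trace $2+ab\ge2\cosh(\sys(X)/2)$, so $ab\ge4\sinh^2(\sys(X)/4)$. Two horoballs are disjoint if they are disjoint along the geodesic joining their centers. For depth $y$, this is the condition $y^2\le ab$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Put $H=(K_{\Xb}+D)/(n+1)$. This class is nef and is represented by $\omega/4\pi$. By \cite{Mu} and Theorem \ref{A},
\[
H^m\cdot V=\frac{m!}{(4\pi)^m}\vol_X(V\cap X)\ge1.01^m\sinh^{2m}\big(\sys(X)/4\big).
\]
For large systole, Lemma \ref{depth} gives $\operatorname{dep}(X)>400\pi$, so $0.01H-D$ is ample. Since $K_{\Xb}=(n+0.99)H+(0.01H-D)$, we get $K_{\Xb}^m\cdot V\ge(n+0.99)^mH^m\cdot V$. The first inequality follows from $1.01(n+0.99)\ge n+1$.

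Let $f:V'\to V$ be a desingularization such that $D'=(f^*D)_{\rm red}$ has normal crossings. We recall why $K_{V'}+D'-(m+1)f^*H$ is pseudo-effective; compare \cite{Br}. By the Gauss equation, $V_{\rm reg}\cap X$ has Ricci curvature at most $-\frac{m+1}2\omega$. Hence $f^*\omega^m$ and the Bergman metric on $H$ induce a singular metric on this $\Q$-line bundle whose local weights are plurisubharmonic off $D'$. By the logarithmic growth of the Bergman metric \cite{Mu}, these weights are bounded above by $C\log\log|s|^{-1}$ near $D'$, where $s$ is a local equation of $D'$. They therefore extend across $D'$ as plurisubharmonic functions.

Adding $f^*D-D'$ and $f^*(0.01H-D)$ shows that $K_{V'}-(m+0.99)f^*H$ is pseudo-effective. Thus $\widetilde{\vol}_V\ge(m+0.99)^mH^m\cdot V$, and the second inequality follows in the same way.
\end{proof}

\section{Sparsity of rational points}\label{points}

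We use the following consequence of the determinant method.

\begin{theorem}[Brunebarbe--Maculan {\cite[Theorem 1]{BM}}]\label{BM}
Let $Y$ be an integral projective variety of dimension $n$ over a number field $F$, let $L$ be ample on $Y$, and let $Z\subset Y$ be closed. Suppose that there is an integer $k\ge1$ such that every positive-dimensional integral subvariety $W\not\subset Z$ has $L$-degree at least $k^{\dim W}$. Then
\[
\limsup_{B\to\infty}\frac{\log^+\#\{x\in(Y\setminus Z)(F)\mid H_L(x)\le B\}}{\log B}\le\frac{n(n+3)}{2k}[F:\Q].
\]
\end{theorem}

\begin{proof}[Proof of Corollary \ref{D}]
The Chern form of $L$ on $X$ is a fixed positive multiple of $\omega$, and it computes degrees \cite{Mu}. By Theorem \ref{B}, there is $c_2>0$, depending only on $\Omega$ and its metric, such that
\[
L^m\cdot W\ge\big(c_2e^{\sys(X)/2}\big)^m
\]
for each $m$-dimensional integral subvariety $W\subset X^*$ that meets $X$, with $m>0$. Choose an integer $b$ with $bc_2e^{\sys(X)/2}\ge1$. Apply Theorem \ref{BM} to $bL$, with $Z=X^*\setminus X$ and $k=\lfloor bc_2e^{\sys(X)/2}\rfloor$. Since $H_L^b$ is a height for $bL$, the exponent for $H_L$ is at most
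\[
\frac{b\,n(n+3)}{2k}[F:\Q]\le\frac{n(n+3)}{c_2}[F:\Q]\,e^{-\sys(X)/2},
\]
where $n=\dim X$.
\end{proof}

\begin{thebibliography}{HT99}
\small
\bibitem[AM]{AM} M. Akdenizli and S. Memariansorkhabi, \emph{Euler characteristics of perverse sheaves on complex ball quotients}, arXiv:2611.31124.
\bibitem[BT]{BT} B. Bakker and J. Tsimerman, \emph{The Kodaira dimension of complex hyperbolic manifolds with cusps}, Compos. Math. 154 (2018).
\bibitem[Ba]{Ba} C. Bavard, \emph{Disques extr\'emaux et surfaces modulaires}, Ann. Fac. Sci. Toulouse Math. 5 (1996).
\bibitem[Bl]{Bl} H. F. Blichfeldt, \emph{The minimum value of quadratic forms, and the closest packing of spheres}, Math. Ann. 101 (1929).
\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[Bro]{Bro} R. Brooks, \emph{A relation between growth and the spectrum of the Laplacian}, Math. Z. 178 (1981).
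\bibitem[Br]{Br} Y. Brunebarbe, \emph{Increasing hyperbolicity of varieties supporting a variation of Hodge structures with level structures}, preprint, 2020.
\bibitem[BM]{BM} Y. Brunebarbe and M. Maculan, \emph{Counting integral points of bounded height on varieties with large fundamental group}, arXiv:2205.05436.
\bibitem[BS]{BS} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994).
\bibitem[FP]{FP} F. Fanoni and H. Parlier, \emph{Systoles and kissing numbers of finite area hyperbolic surfaces}, Algebr. Geom. Topol. 15 (2015).
\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990).
\bibitem[Fe]{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem[Ge]{Ge} M. Gendulphe, \emph{Systole et rayon maximal des vari\'et\'es hyperboliques non compactes}, arXiv:1107.5975.
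\bibitem[Go]{Go} W. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.
\bibitem[Gr]{Gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).
\bibitem[HT99]{HT99} J.-M. Hwang and W.-K. To, \emph{On Seshadri constants of canonical bundles of compact complex hyperbolic spaces}, Compositio Math. 118 (1999).
\bibitem[HT02]{HT02} J.-M. Hwang and W.-K. To, \emph{Volumes of complex analytic subvarieties of Hermitian symmetric spaces}, Amer. J. Math. 124 (2002), 1221--1246.
\bibitem[Ma]{Ma} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[Mc]{Mc} H. P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. 4 (1970).
\bibitem[Me1]{Me1} S. Memariansorkhabi, \emph{Volumes of subvarieties of complex ball quotients and sparsity of rational points}, arXiv:2310.08060.
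\bibitem[Me2]{Me2} S. Memariansorkhabi, \emph{Sparsity of rational points on torsion level covers of Hilbert modular varieties}, arXiv:2609.30033.
\bibitem[Mok]{Mok} N. Mok, \emph{Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume}, Progr. Math. 296, Birkh\"auser, 2012.
\bibitem[Mu]{Mu} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).
\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[Ri]{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).
\bibitem[Si]{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues, I}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983).
\end{thebibliography}

\end{document}
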